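\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{introthm}{Theorem \ref{thm:four}}
\newtheorem*{introcor}{Corollary \ref{cor:all}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The Specht Problem for Commutative Nilalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17A05, 17A30; Secondary 17C05}


\keywords{Polynomial identities, Specht problem, power-associative algebras}

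\begin{abstract}
The Specht problem for a class of algebras asks whether the identities of each of its members follow from finitely many of them. We show that for commutative power-associative algebras in characteristic zero the answer is negative: there is a nilalgebra of index four and dimension seven whose identities have no finite basis. We also show that every commutative nilalgebra of index three has a finite basis of identities. This decides the problem for commutative nilalgebras of each index.
\end{abstract}

\maketitle

\section{Introduction}

By the Nagata--Higman theorem (see \cite{ZSSS}), an associative algebra over a field $K$ of characteristic zero which satisfies $x^k=0$ is nilpotent. Its identities therefore have a finite basis, since all long products vanish. Nilpotence is lost if the algebra is only assumed to be commutative and \emph{power-associative}, meaning that each element generates an associative subalgebra. The standard example, due to Suttles \cite{suttles}, has a basis $a_1,a_2,e,u_1,u_2$ in which the nonzero products are
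\begin{equation}\label{eq:suttles}
a_1e=u_1,\qquad a_2e=u_2,\qquad a_1u_2=e,\qquad a_2u_1=-e.
\end{equation}
All fourth powers are zero in this algebra, and yet $a_1(a_2e)=e$.

Without nilpotence, the existence of a finite basis of identities is a delicate matter, known as the Specht problem (see \cite{drensky} for a recent survey). In characteristic zero there is such a basis for every associative algebra \cite{kemer}, for finitely generated Jordan PI-algebras \cite{VZ}, for finite dimensional Lie algebras \cite{iltyakov} and for Novikov algebras \cite{DIU}. Finite dimensional nonassociative algebras without one go back to Polin \cite{polin} and L'vov \cite{lvov}. Counterexamples are also known among right alternative algebras \cite{belkin,isaev} and right-symmetric algebras \cite{IU}.

Commutative power-associative algebras were developed by Albert \cite{albert} as a generalization of Jordan algebras. To our knowledge, the Specht problem for them has not been decided in characteristic zero. We consider it in two forms.

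\begin{question}\label{que:main}
Let $\N_k$ be the variety of commutative power-associative $K$-algebras satisfying $x^k=0$.
\begin{enumerate}
\item[(a)] Does every commutative power-associative algebra, or at least every finite dimensional one, have a finite basis of identities?
\item[(b)] For which $k$ are all subvarieties of $\N_k$ finitely based?
\end{enumerate}
\end{question}

Let $A$ be the commutative algebra obtained from (\ref{eq:suttles}) by adjoining two basis vectors $t,z$ and two nonzero products,
\begin{equation}\label{eq:A}
t^2=e,\qquad te=z.
\end{equation}
This algebra answers part (a).

\begin{introthm}
Let $K$ be a field of characteristic $0$.
\begin{enumerate}
\item The seven-dimensional algebra $A$ belongs to $\N_4$ and has no finite basis of identities.
\item There are continuum many subvarieties of $\N_4$ containing $A$.
\end{enumerate}
\end{introthm}

The index cannot be lowered: we prove in Theorem \ref{thm:three} that each subvariety of $\N_3$ is finitely based. Together, the two theorems answer part (b).

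\begin{introcor}
All subvarieties of $\N_k$ are finitely based if and only if $k\leq 3$.
\end{introcor}

The members of $\N_3$ are Jordan algebras, also studied under the name of mock-Lie algebras \cite{zus}. The finite basis property was known for those that satisfy $(x_1x_2)(x_3x_4)=0$, and in fact for all Jordan algebras satisfying this identity, by a theorem of Medvedev \cite{medvedev} (see also \cite{DR}). Our algebra $A$ satisfies it as well, so the Jordan identity in Medvedev's theorem cannot be weakened to power-associativity. We do not settle the Specht problem for Jordan algebras, nor the one for Lie algebras \cite[Problem~8.9]{drensky}. Remark \ref{rem:jordan} explains why our construction does not produce Jordan algebras.

Both proofs are carried out on polarized identities. For index three we twist the action of the symmetric groups by the sign character, which replaces infinitely many generators by finitely many odd ones and allows us to apply the Hilbert basis theorem. This reduction is due to Kemer \cite{kemer}, and we use it in the language of \cite{SS}. The idea of letting substitutions act as symmetric polynomials is the one behind Krasil'nikov's theorem on Lie algebras with nilpotent derived algebra \cite{kras}. For index four we construct nilpotent algebras which agree with $A$ on identities of small degree, following the general strategy of \cite{polin,lvov,isaev}. We separate them from $A$ by alternating sums in which all but four terms vanish.

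Section \ref{sec:pre} collects the facts that we need about identities and polynomial functors. Section \ref{sec:noeth} establishes a chain condition for certain functors, which is applied to $\N_3$ in Section \ref{sec:three}. Section \ref{sec:four} treats the algebra $A$, and its proof of Theorem \ref{thm:four} is independent of Sections \ref{sec:noeth} and \ref{sec:three}.

\section{Preliminaries}\label{sec:pre}

Throughout, $K$ has characteristic zero. Algebras need not be associative or unital. In a commutative algebra we write $L_x$ for the operator of multiplication by $x$.

\subsection{Identities and varieties}

Our reference for this subsection is \cite{ZSSS}. A variety is \emph{finitely based} if it can be defined by finitely many identities, and an algebra has a \emph{finite basis of identities} if the variety that it generates is finitely based. By polarization, an identity of degree $N$ is equivalent to finitely many multilinear ones of degree at most $N$. A multilinear identity can be tested on a basis.

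Let $V=K^{\infty}$ be a vector space with a countable basis, and let $J$ be the free algebra on $V$ in some variety. Each linear map $V\to J$ extends uniquely to an endomorphism of $J$, and also to a derivation of $J$. Subvarieties correspond to \emph{T-ideals} of $J$, the ideals stable under all endomorphisms. A T-ideal is stable under all derivations too. Indeed, the value on $f$ of the derivation extending $\delta:V\to J$ is the coefficient of $\epsilon$ in the image of $f$ under $v\mapsto v+\epsilon\delta(v)$, and $K$ is infinite. If the variety is finitely based and the T-ideals of $J$ satisfy the ascending chain condition, then all subvarieties are finitely based.

\subsection{Special Jordan nilalgebras}

For elements of an associative algebra we put $x\circ y=xy+yx$. A \emph{special Jordan algebra} is a subspace $\HH$ closed under $\circ$. Its derived series is given by $\HH^{(0)}=\HH$ and $\HH^{(i+1)}=\HH^{(i)}\circ\HH^{(i)}$, where a product of subspaces denotes the span of the products of their elements.

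\begin{theorem}[Zelmanov--Skosyrskii \cite{ZS}]\label{thm:ZS}
If a special Jordan algebra $\HH$ over a field of characteristic zero satisfies $x^k=0$ for some $k$, then $\HH^{(i)}=0$ for some $i$.
\end{theorem}

\subsection{Polynomial functors}

See \cite{BR,SS} for what follows. A sequence of finite dimensional representations $P[N]$ of the symmetric groups $S_N$ defines a \emph{polynomial functor}
\begin{equation}\label{eq:functor}
P(V)=\bigoplus_{N\geq 0}P[N]\otimes_{S_N}V^{\otimes N}.
\end{equation}
It is a direct sum of Schur functors $S_{\lambda}$, and its subfunctors correspond to the $GL(V)$-stable subspaces of $P(V)$ for $V=K^{\infty}$. We say that $P$ has \emph{width} at most $r$ if $\lambda_1\leq r$ for each $S_{\lambda}$ occurring in it. The exterior algebra $\Lambda=\bigoplus_i\Lambda^i$ has width $1$, and $\Sym^2$ has width $2$. By the Littlewood--Richardson rule, width is subadditive under tensor products.

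Formula (\ref{eq:functor}) also makes sense for a super vector space $W$, with $S_N$ acting on $W^{\otimes N}$ by the sign rule. Evaluation at $W$ is exact, and it respects tensor products and their symmetry. If $W$ is purely odd of dimension $r$, then the vector space underlying $S_{\lambda}(W)$ is $S_{\lambda'}(K^r)$, where $\lambda'$ is the conjugate partition. The algebra $\Lambda(W)$ is then a polynomial ring in $r$ commuting variables.

\begin{lemma}\label{lem:odd}
Let $P$ have width at most $r$, and let $W$ be purely odd of dimension $r$. If $Q\subsetneq Q'$ are subfunctors of $P$, then $Q(W)\subsetneq Q'(W)$.
\end{lemma}

\begin{proof}
The quotient $Q'/Q$ contains some $S_{\lambda}$ with $\lambda_1\leq r$. As $\lambda'$ has at most $r$ parts, $S_{\lambda'}(K^r)\neq 0$.
\end{proof}

\section{A Chain Condition}\label{sec:noeth}

For $s\geq 1$ consider the polynomial functor
\[P_s=(\Lambda\otimes\Sym^2)^{\otimes s}.\]
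For $w\in\Lambda^{2j}V$, let $w^{(i)}$ be the operator on $P_s(V)$ which multiplies the $i$-th copy of $\Lambda V$ by $w$, and put
\[p_w=w^{(1)}+\cdots+w^{(s)}.\]
For each $j$, these operators form a natural transformation $\Lambda^{2j}\otimes P_s\to P_s$.

\begin{definition}
A subfunctor $Q\subseteq P_s$ is \emph{stable} if this transformation maps $\Lambda^{2j}\otimes Q$ into $Q$ for all $j\geq 1$.
\end{definition}

\begin{proposition}\label{prop:acc}
The stable subfunctors of $P_s$ satisfy the ascending chain condition.
\end{proposition}

\begin{proof}
The width of $P_s$ is at most $3s$. Let $W$ be purely odd of dimension $3s$, and let $S$ be the subring of elements of even degree in the polynomial ring $\Lambda(W)$. Then $\Lambda(W)$ is a finite $S$-module, and $\Sym^2(W)$ is finite dimensional. Hence $P_s(W)$ is a finite module over the commutative ring $R=S^{\otimes s}$. Since the elements of $S$ are even, the sign rule does not affect their action. For a stable subfunctor $Q$, the subspace $Q(W)$ is therefore closed under multiplication by $w^{(1)}+\cdots+w^{(s)}\in R$, for all $w\in S$.

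Let $w_1,\ldots,w_m$ be the quadratic monomials, which generate $S$. Let $\Gamma\subseteq R$ be the subalgebra generated by the power sums
\[\big(w_a^{(1)}\big)^l+\cdots+\big(w_a^{(s)}\big)^l,\qquad 1\leq a\leq m,\quad 1\leq l\leq s.\]
By Newton's identities, the polynomial $\prod_i\big(X-w_a^{(i)}\big)$ has coefficients in $\Gamma$. The generators $w_a^{(i)}$ of $R$ are thus integral over $\Gamma$, and $P_s(W)$ is a finite module over the noetherian ring $\Gamma$. For stable $Q$ the subspace $Q(W)$ is a $\Gamma$-submodule, and we conclude by Lemma \ref{lem:odd}.
\end{proof}

\section{Index Three}\label{sec:three}

The goal of this section is the positive half of Corollary \ref{cor:all}.

\begin{theorem}\label{thm:three}
Every subvariety of $\N_3$ is finitely based.
\end{theorem}

Polarizing $x^3=0$ gives
\begin{equation}\label{eq:jacobi}
x(yy')=-(xy)y'-y(xy'),\qquad\textrm{that is,}\qquad L_{xy}=-L_x\circ L_y.
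\end{equation}
Taking $y=x$ and $y'=x^2$ shows that $x^2x^2=0$. So commutativity and $x^3=0$ already imply power-associativity, and $\N_3$ is finitely based. It also follows from (\ref{eq:jacobi}) that a product of two ideals is an ideal.

Let $J$ be the free algebra of $\N_3$ on $V=K^{\infty}$. Define a descending chain of T-ideals and its quotients by
\[I_0=J,\qquad I_1=J^2,\qquad I_{s+1}=I_1I_s\ \ (s\geq 1),\qquad G_s=I_s/I_{s+1}.\]
The next statement is known (see \cite{ZS,MZ}). We include its short deduction from Theorem \ref{thm:ZS}.

\begin{lemma}\label{lem:nilp}
We have $I_s=0$ for large $s$.
\end{lemma}

\begin{proof}
Consider first any special Jordan algebra $\HH$ satisfying $x^3=0$, and work in the associative algebra that it generates. We claim that
\begin{equation}\label{eq:cube}
\HH^{(1)}\HH^{(1)}\HH^{(1)}\textrm{ lies in the ideal generated by }\HH^{(2)}.
\end{equation}
Modulo this ideal the elements of $\HH^{(1)}$ anticommute. For $x\in\HH$ and $u,u'\in\HH^{(1)}$ we get
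\[[x,uu']=(x\circ u)u'-u(x\circ u')=(x\circ u')u-u'(x\circ u)=[x,u'u]=-[x,uu'],\]
so $uu'$ is central. In particular $x^2u$ is central, and for $y\in\HH$,
\[(x\circ y)x^2u=xy(x^2u)+yx^3u=x^3uy+yx^3u=0.\]
Replacing $x$ by $x+\epsilon y$ and taking the coefficient of $\epsilon$ gives $2y^2x^2u+(x\circ y)^2u=0$. Since $(x\circ y)^2=0$ and the squares span $\HH^{(1)}$, this proves (\ref{eq:cube}).

Now let $\HH=\{L_x:x\in J\}$. By (\ref{eq:jacobi}) it is closed under $\circ$, and $L_x^3=\frac14L_{x^3}=0$. Let $E$ be the unital associative algebra generated by $\HH$. The terms of the derived series of $J$ are ideals, so $\HH\circ\HH^{(i)}\subseteq\HH^{(i)}$. Hence the ideal of $E$ generated by $\HH^{(i)}$ is
\[E_i=E\HH^{(i)}=\HH^{(i)}E.\]
Applying (\ref{eq:cube}) to $\HH^{(i-1)}$ gives $E_i^3\subseteq E_{i+1}$ for $i\geq 1$. By Theorem \ref{thm:ZS} some $E_i$ is zero, so $E_1$ is nilpotent. Finally, $I_{s+1}\subseteq E_1^s(I_1)$.
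\end{proof}

For $v\in V$, the operator $L_v^2=-\frac12L_{v^2}$ is zero on $G_1$, so the operators $L_v$ make $G_1$ a module over $\Lambda V$. A monomial of degree at least three is either a generator times a monomial, or a product of two elements of $I_1$. This module is therefore generated by the classes of the products $vv'$ with $v,v'\in V$, and it is a quotient of $\Lambda V\otimes\Sym^2V$.

By (\ref{eq:jacobi}) we have $I_2I_s\subseteq I_{s+2}$ for $s\geq 1$. It follows that
\begin{equation}\label{eq:mult}
G_1^{\otimes s}\longrightarrow G_s,\qquad g_1\otimes\cdots\otimes g_s\longmapsto g_1(g_2(\cdots(g_{s-1}g_s))),
\end{equation}
is well defined and surjective. By composition we obtain $GL(V)$-equivariant surjections
\[\mu_s:P_s(V)\longrightarrow G_s,\qquad s\geq 1.\]

\begin{lemma}\label{lem:der}
For each $j\geq 1$ and $w\in\Lambda^{2j}V$ there is a derivation $\delta$ of $J$ such that $\delta\mu_s=\mu_sp_w$ for all $s\geq 1$.
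\end{lemma}

\begin{proof}
Derivations preserve each $I_s$, so they act on each $G_s$. By the Leibniz rule applied to (\ref{eq:mult}), it suffices to find $\delta$ acting on $G_1$ as multiplication by $w$. We may assume that $w=c\wedge a\wedge b$, where $c=c_1\wedge\cdots\wedge c_{2j-2}$ and $a,b,c_i\in V$.

Two applications of (\ref{eq:jacobi}) give
\[L_aL_b(yy')=(L_aL_by)y'+(L_by)(L_ay')+(L_ay)(L_by')+y(L_aL_by').\]
So $D=\frac12[L_a,L_b]$ is a derivation. It maps $V$ into $I_1$, and it acts on $G_1$ as $a\wedge b$. Let $\delta$ be the derivation determined by
\[\delta(v)=L_{c_1}\cdots L_{c_{2j-2}}D(v),\qquad v\in V.\]
As $\delta(v)\in I_1$, the commutator $[\delta,L_v]=L_{\delta(v)}$ is zero on $G_1$. Thus $\delta$ acts on $G_1$ by a $\Lambda V$-linear map, and we only need to evaluate it on the generators $vv'$. Since $c$ is central in $\Lambda V$, we have in $G_1$
\[\delta(vv')=v\cdot c\cdot D(v')+v'\cdot c\cdot D(v)=c\cdot D(vv')=w\cdot(vv').\qedhere\]
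\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $T_1\subseteq T_2\subseteq\cdots$ be T-ideals of $J$, and let $T_{i,s}$ be the image of $T_i\cap I_s$ in $G_s$. Each $T_i$ is stable under $GL(V)$ and under derivations. For $s\geq 1$, Lemma \ref{lem:der} shows that $\mu_s^{-1}(T_{i,s})$ defines a stable subfunctor of $P_s$. By Proposition \ref{prop:acc}, the chain $T_{1,s}\subseteq T_{2,s}\subseteq\cdots$ is eventually constant. The same is true for $s=0$, because $G_0=V$ is irreducible. By Lemma \ref{lem:nilp} the filtration $(I_s)$ is finite, so the chain $(T_i)$ is eventually constant.
\end{proof}

\section{Index Four}\label{sec:four}

We return to the algebra $A$ defined by (\ref{eq:suttles}) and (\ref{eq:A}).

\begin{theorem}\label{thm:four}
Let $K$ be a field of characteristic $0$.
\begin{enumerate}
\item The seven-dimensional algebra $A$ belongs to $\N_4$ and has no finite basis of identities.
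\item There are continuum many subvarieties of $\N_4$ containing $A$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:all}
All subvarieties of $\N_k$ are finitely based if and only if $k\leq 3$.
\end{corollary}

\begin{proof}
Since $\N_k\subseteq\N_{k+1}$, this is a consequence of Theorems \ref{thm:three} and \ref{thm:four}.
\end{proof}

The element $t$ plays two roles in $A$: it can start a long nonzero product through $t^2=e$, and it can end one through $te=z$. We shall compare $A$ with algebras in which these roles are given to different elements, and in which the start and the end are far apart.

\begin{definition}
For $n\geq 2$, let $B_n$ be the commutative algebra with basis
\[a_1,\ a_2,\ t,\ t',\qquad e_0,\ldots,e_n,\qquad u_{1,j},\ u_{2,j}\ \ (0\leq j<n),\qquad z,\]
whose nonzero products are $t^2=e_0$, $t'e_n=z$ and, for $0\leq j<n$,
\[a_1e_j=u_{1,j},\qquad a_2e_j=u_{2,j},\qquad a_1u_{2,j}=e_{j+1},\qquad a_2u_{1,j}=-e_{j+1}.\]
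\end{definition}

Let $C$ be $A$ or one of the $B_n$. Write $C=U\oplus M$, where $U$ is spanned by $a_1,a_2,t$ (and $t'$, if $C=B_n$), and $M$ is spanned by the other basis vectors. Then
\begin{equation}\label{eq:metab}
C^2\subseteq M,\qquad M^2=0,\qquad Cz=0.
\end{equation}
In $B_n$ we give \emph{level} $2j$ to $e_j$, level $2j+1$ to $u_{1,j}$ and $u_{2,j}$, and level $2n+1$ to $z$. Products of two elements of $U$ have level $0$, and multiplication by an element of $U$ raises the level by one.

\begin{lemma}\label{lem:nil4}
The algebras $A$ and $B_n$ belong to $\N_4$.
\end{lemma}

\begin{proof}
Let $v\in U$ have coefficients $\alpha_1,\alpha_2$ on $a_1,a_2$. In $A$ we have $ve\equiv\alpha_1u_1+\alpha_2u_2$ modulo $Kz$, so
\[L_v^2e=(\alpha_1\alpha_2-\alpha_2\alpha_1)e=0.\]
Since $vu_1$, $vu_2$ and $v^2$ are multiples of $e$, we get $L_v^3M=0$ and $L_v^2(v^2)=0$. The same computation applies in $B_n$, with the $e_j$ in place of $e$.

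For $x=v+m$ with $m\in M$, it follows that $x(xx^2)=L_v^2(v^2+2vm)=0$. Moreover $x^2$ and $xx^2$ lie in $M$, so all products among them vanish. The subalgebra generated by $x$ is thus a quotient of the associative algebra $XK[X]/(X^4)$.
\end{proof}

By (\ref{eq:metab}), a multilinear monomial of degree $N\geq 2$ vanishes on $C$ unless, up to commutativity, it has the form
\begin{equation}\label{eq:monomial}
L_{x_{i_N}}\cdots L_{x_{i_3}}(x_{i_2}x_{i_1}).
\end{equation}
When the variables take values in $U\cup M$, this monomial can be nonzero in only two situations. Either all the values are in $U$, or exactly one is in $M$, and it is the value of $x_{i_1}$ or $x_{i_2}$. In the second situation the other $N-1$ values act successively on this element of $M$.

\begin{proposition}\label{prop:short}
Every identity of $A$ of degree at most $2n+2$ holds in $B_n$.
\end{proposition}

\begin{proof}
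Define linear maps $\theta,\theta':B_n\to A$. Both fix $a_1,a_2,z$ and send $e_j\mapsto e$, $u_{i,j}\mapsto u_i$. On the two remaining basis vectors,
\[\theta(t)=t,\quad\theta(t')=0,\qquad\qquad\theta'(t)=0,\quad\theta'(t')=t.\]
The following facts are read off from the multiplication tables. Here $v,v'\in U$.
\begin{enumerate}
\item[(i)] $\theta(vv')=\theta(v)\theta(v')$.
\item[(ii)] If $m$ has level less than $2n$, then $\theta(vm)\equiv\theta(v)\theta(m)$ modulo $Kz$, and likewise for $\theta'$.
\item[(iii)] If $m$ has level $2n$, then $vm$ is the $z$-component of $\theta'(v)\theta'(m)$.
\item[(iv)] On each level up to $2n$, the maps to $A/Kz$ induced by $\theta$ and $\theta'$ are injective.
\end{enumerate}
Since $Az=0$, the error term in (ii) disappears at the next multiplication. So (ii) can be applied repeatedly along a monomial (\ref{eq:monomial}).

Let $h$ be a multilinear identity of $A$ of degree $N$, where $2\leq N\leq 2n+2$, and evaluate it on basis vectors $b_1,\ldots,b_N$ of $B_n$. If two of them are in $M$, the value is zero. If none is, the value has level $N-2\leq 2n$. By (i) and (ii), its image under $\theta$ is congruent to $h(\theta b_1,\ldots,\theta b_N)=0$ modulo $Kz$, so it vanishes by (iv).

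Suppose that exactly one $b_i$ is in $M$, and let $l$ be its level. Only the monomials (\ref{eq:monomial}) in which $b_i$ is one of the two innermost factors contribute, both in $B_n$ and, after applying $\theta'$, in $A$. The value has level $l+N-1$, so it is zero if $l+N-1>2n+1$. If $l+N-1\leq 2n$, it is zero by (ii) and (iv) applied to $\theta'$. If $l+N-1=2n+1$, then by (ii) and (iii) it is the $z$-component of $h(\theta'b_1,\ldots,\theta'b_N)=0$.
\end{proof}

In degree $2n+3$ the two algebras can be told apart. For $n\geq 2$, consider the multilinear polynomial
\[
\begin{split}
f_n=\sum_{\sigma\in S_4,\ \tau\in S_3}\sgn(\sigma)\sgn(\tau)\;&L_{x_{\sigma(4)}}\,L_{w_1}L_{w_2}\cdots L_{w_{2n-4}}\\
&\cdot L_{x_{\sigma(3)}}L_{x_{\sigma(2)}}\,L_{y_{\tau(3)}}L_{y_{\tau(2)}}\big(x_{\sigma(1)}y_{\tau(1)}\big).
\end{split}
\]

\begin{proposition}\label{prop:fn}
The identity $f_n=0$ holds in $A$, and in $B_r$ for $r\neq n$. It fails in $B_n$.
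\end{proposition}

\begin{proof}
Evaluate $f_n$ on basis vectors of $C=A$ or $C=B_r$. By alternation, we may assume that the four $x$'s take distinct values, and that the three $y$'s take distinct values.

Suppose first that some value lies in $M$. A term can then be nonzero only if this is the only value in $M$ and it is one of the two innermost factors, in particular an $x$ or a $y$. The variables of the other alternating set have values in $U$. At least three of them act on an element of $M$ at a step other than the last. Their values are distinct, so one of them is $t$ or $t'$. Multiplication by it maps $M$ into $Kz$, and the next multiplication gives zero. Hence every term vanishes.

Suppose now that all the values lie in $U$. In $A$ this cannot happen, since $\dim U=3$. In $B_r$ the $x$'s take the values $a_1,a_2,t,t'$ in some order. The only nonzero product involving $t'$ is $t'e_r=z$, so in a nonzero term $t'$ is applied last, to a multiple of $e_r$. The element to which the last operator is applied has level $2n$, which forces $r=n$.

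Finally, in $B_n$ take
\[(x_1,x_2,x_3,x_4)=(t,a_2,a_1,t'),\qquad(y_1,y_2,y_3)=(t,a_2,a_1),\]
and let $w_i=a_1$ for odd $i$ and $w_i=a_2$ for even $i$. A nonzero term must have $\sigma(1)=1$, $\sigma(4)=4$ and $\tau(1)=1$. For $j<n$ we have
\[L_{a_1}L_{a_2}e_j=e_{j+1}=-L_{a_2}L_{a_1}e_j,\]
so each of the four remaining terms, with its sign, equals $z$. The value of $f_n$ is $4z\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
We have $A\in\N_4$ by Lemma \ref{lem:nil4}. Given finitely many identities of $A$, choose $n\geq 2$ so that they all have degree at most $2n+2$. They hold in $B_n$ by Proposition \ref{prop:short}. By Proposition \ref{prop:fn}, the identity $f_n=0$ of $A$ fails in $B_n$, so it is not a consequence of them. This proves (1).

For a set $\Sigma$ of integers $n\geq 2$, consider the subvariety of $\N_4$ defined by the identities $f_n=0$ with $n\in\Sigma$. It contains $A$. By Lemma \ref{lem:nil4} and Proposition \ref{prop:fn}, it contains $B_r$ exactly when $r\notin\Sigma$. Different sets thus give different varieties, which proves (2).
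\end{proof}

\begin{remark}\label{rem:jordan}
In $A$, the operator $[L_{a_1},L_{a_2}]$ annihilates $t$ but multiplies $t^2$ by $2$. This cannot happen in a Jordan algebra, where every $[L_x,L_y]$ is a derivation. The same property of these operators is what makes Lemma \ref{lem:der} work in index three.
\end{remark}

\end{document}
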